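# Spin-textured stripes and the ground state of weakly trapped Bose gases with Rashba spin-orbit coupling

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a lower bound on the mean-field energy of trapped bosons with Rashba spin-orbit coupling that assumes no form for the condensate. It applies when the energy per particle is small compared with the spin-orbit energy. In the Thomas-Fermi regime of a harmonic trap, which may confine all three directions, the bound is attained. We prove that every ground state is then locally striped if $2g_{\uparrow\downarrow}>g_{\uparrow\uparrow}+g_{\downarrow\downarrow}$, and locally a plane wave if the inequality is reversed. For confinement in one direction with frequency $\omega$, the zero-point energy is $0.285\,\omega\,(m\omega/\kappa^2)^{1/3}$, parametrically below the value $\omega/2\sqrt2$ of the modified striped state of Ozawa and Baym. The gain comes from a tilt of the pseudospin, which also recirculates the flow along the stripes. In this geometry we find the exact leading energy at weak and at strong interaction, and a closed form accurate to about 4% in between.

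---

Spin-orbit coupled condensates have been realized with one- and two-dimensional couplings [1,2], and stripes have been observed in the former [3]. For isotropic Rashba coupling the single-particle ground states form a ring, and interactions decide how the ring is occupied. Numerical minimization and a two-wave ansatz indicate a striped state when the interspecies repulsion exceeds the mean intraspecies repulsion, and a plane wave otherwise [4]. Similar states appear in numerical studies of traps [5–7], and stripes have been treated rigorously in a one-dimensional reduction with real components [8]. Ozawa and Baym [9] noticed that stripes carry currents which must turn around in a finite system. For a gas confined along the stripes they constructed a *modified striped state*, in which a phase gradient closes the flow and lowers the energy. They kept the spinor fixed and left the other directions unconfined. To our knowledge, neither the distance of this state from the true minimum nor the absence of better states with many momenta on the ring has been established.

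In this paper we settle both questions for weak traps, within mean-field theory. We first show that tilting the spinor removes the leading kinetic energy of confinement altogether. We then derive a sum rule which bounds the interaction energy of any ground state from below. The two bounds meet in the Thomas-Fermi regime of a general harmonic trap and, in the geometry of Ref. [9], also over an interval of weak interaction. Where they meet, they determine the density and the local form of every ground state. The softness of the Rashba ring that underlies the first step is familiar from the smectic elasticity of stripes [10] and from the spectrum of hard-wall quantum wires [11].

*Local current and spin density.* We set $\hbar=1$ and measure lengths in units of $1/\kappa$ and energies in units of $\epsilon_k=\kappa^2/2m$, where $\kappa$ is the spin-orbit coupling strength. The energy of a condensate $\Psi=(\psi_\uparrow,\psi_\downarrow)$ of $N$ particles is

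$$
\mathcal E=K+\int Vn+\tfrac12\big(g_{\uparrow\uparrow}I_\uparrow+g_{\downarrow\downarrow}I_\downarrow+2g_{\uparrow\downarrow}J\big),\qquad K=\int\big(|D\Psi|^2+|\partial_z\Psi|^2\big). \tag{1}
$$

Here $D=\sigma_xp_x+\sigma_yp_y+1$, $n_\sigma=|\psi_\sigma|^2$, $n=n_\uparrow+n_\downarrow$, $I_\sigma=\int n_\sigma^2$ and $J=\int n_\uparrow n_\downarrow$. The trap is $V=\Omega_x^2x^2+\Omega_y^2y^2+\Omega_z^2z^2$, with $\Omega_i=m\omega_i/\kappa^2$. A direction with $\Omega_i=0$ is periodic with length $L$. We assume $g_m\equiv\min(g_{\uparrow\uparrow},g_{\downarrow\downarrow})>0$ and $g_{\uparrow\downarrow}\ge0$. We hold the couplings fixed, since a common factor can be absorbed in $N$.

Let $E_0$ be the minimum of $\mathcal E/N$. By the *weak limit* we mean any sequence of traps and particle numbers along which $E_0\to0$. We take $L^{-2}\ll E_0$, so that the quantization of wave numbers is negligible. The symbols $\simeq$, $\lesssim$, $\gtrsim$ denote relations that hold up to $o(\mathcal E)$, or up to $o(E_0)$ for energies per particle. Unmarked norms are $L^2$ norms, and the positive constants $c,C$ stay fixed along the sequence.

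The uniform striped and plane-wave states,

$$
\sqrt n\begin{pmatrix}\cos x\\-i\sin x\end{pmatrix},\qquad \sqrt{\frac n2}\,e^{ix}\begin{pmatrix}1\\-1\end{pmatrix}, \tag{2}
$$

obey $D\Psi=0$. Their mean energy densities are $g_sn^2/2$ and $g_pn^2/2$, where

$$
g_s=\frac{3g_{\uparrow\uparrow}+3g_{\downarrow\downarrow}+2g_{\uparrow\downarrow}}8,\qquad g_p=g_s+\frac\Delta8,\qquad \Delta=2g_{\uparrow\downarrow}-g_{\uparrow\uparrow}-g_{\downarrow\downarrow}. \tag{3}
$$

We write $g=\min(g_s,g_p)$.

Let $\mathbf S=\Psi^\dagger\boldsymbol\sigma\Psi$ and $s=S_z=n_\uparrow-n_\downarrow$. The in-plane current is $\mathbf j_\perp=2\,\mathrm{Re}\,\Psi^\dagger(\mathbf p+\boldsymbol\sigma)_\perp\Psi$. Multiplying out the Pauli matrices, as in the Gordon decomposition of the Dirac current, gives for any $\Psi$

$$
\mathbf j_\perp=\hat{\mathbf z}\times\nabla s+2\,\mathrm{Re}\,\Psi^\dagger\boldsymbol\sigma_\perp D\Psi, \tag{4}
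$$

$$
s=-\tfrac12(\partial_xS_y-\partial_yS_x)+\mathrm{Re}\,\Psi^\dagger\sigma_zD\Psi. \tag{5}
$$

The magnitude of the last term of Eq. (4) integrates to at most $2\sqrt{NK}$. Thus at low energy the flow is a magnetization current, which follows the contours of $s$.

*Textured striped state.* For real functions $u,v$ we define

$$
\Phi=\frac{e^{ikx}}{\sqrt2}\begin{pmatrix}u-v\\-u-v\end{pmatrix},\qquad
\Psi_{ts}=\frac{\Phi+T\Phi}{\sqrt2}=\begin{pmatrix}u\cos kx-iv\sin kx\\-iu\sin kx-v\cos kx\end{pmatrix}, \tag{6}
$$

where $T\xi=-i\sigma_y\xi^*$ is time reversal. Since $T$ commutes with $D$ and $\xi^\dagger T\xi=0$, the two states have the same density $u^2+v^2$ and the same kinetic energy,

$$
K=\int\Big\{[(1-k)u+\partial_yv]^2+[\partial_yu-(1+k)v]^2+\sum_{i=x,z}\big[(\partial_iu)^2+(\partial_iv)^2\big]\Big\}. \tag{7}
$$

In $\Psi_{ts}$ the spin density is $s=(u^2-v^2)\cos2kx$.

Consider first the geometry of Ref. [9], $V=\Omega^2y^2$, which we call the slab. With $u=\gamma(y)\cos\theta(y)$ and $v=\gamma(y)\sin\theta(y)$, the kinetic energy and current of $\Psi_{ts}$ are

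$$
K=\int\big\{\gamma'^2+\gamma^2[(1+\theta')^2+k^2-2k\cos2\theta]\big\}, \tag{8}
$$

$$
\mathbf j=-2\gamma^2\big(\sin2\theta\cos2kx,\ (1+\theta')\sin2kx,\ 0\big). \tag{9}
$$

The current is divergence-free precisely when

$$
[\gamma^2(1+\theta')]'=2k\gamma^2\sin2\theta, \tag{10}
$$

which is also the condition that $K$ be stationary in $\theta$. The optimal spin tilt therefore closes the flow without any additional phase.

For an explicit comparison let $\Delta\ge0$, $\gamma^2\propto e^{-\zeta y^2}$ and $\beta=\zeta/(\zeta+2)$. The modified striped state with this density has energy per particle [9]

$$
E_{ms}=\frac{\zeta-\beta}2+\epsilon_i\sqrt\zeta+\frac{\epsilon_t}\zeta,\qquad \epsilon_i=\frac{gN}{2\sqrt{2\pi}L^2},\quad \epsilon_t=\frac{\Omega^2}2. \tag{11}
$$

We take instead the trial values $\theta=-\beta y$ and $k=e^{-\beta^2/\zeta}$ in Eq. (8), and find

$$
\frac KN=\frac\zeta2+(1-\beta)^2-e^{-2\beta^2/\zeta}\le\frac\zeta2-\beta . \tag{12}
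$$

The interaction energy is $\frac12\int\gamma^4[g_s+(\Delta/8)\sin^22\theta]$. We have $\Delta/8\le g_s$, and the mean of $\sin^22\theta$ with weight $\gamma^4$ is at most $\beta^2/\zeta\le\beta/2$. Hence

$$
E_{ts}\le E_{ms}-\frac\beta2\big(1-\epsilon_i\sqrt\zeta\big). \tag{13}
$$

The textured state is lower at every width for which the interaction energy per particle is below $\epsilon_k$. For small $\zeta$ its kinetic energy (12) is $\zeta^2/8$, compared with $\zeta/4$ in Eq. (11).

This cancellation holds for any profile. Choosing $v=\partial_yu/(1+k)$ reduces the first two terms of Eq. (7) to

$$
\frac{[(1-k^2)u+\partial_y^2u]^2}{(1+k)^2}. \tag{14}
$$

For $k=1$ and a smooth profile with large radii $R_i$, we then have $K/N=O(R_x^{-2}+R_y^{-4}+R_z^{-2})$. Since $\int v^4\ll\int u^4$, the interaction energy is asymptotically $\frac12g_s\int u^4$ in $\Psi_{ts}$ and $\frac12g_p\int u^4$ in $\Phi$.

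*Lower bound.* Now let $\Psi$ be any ground state in the weak limit, in any of the traps above. Each of the three parts of $\mathcal E$ is nonnegative, so $K\le\mathcal E$ and $\|n\|^2\le4\mathcal E/g_m$. Let $\rho\ge0$ be any slowly varying reference density, in the sense that

$$
\|\rho\|^2=O(\mathcal E),\qquad\|\nabla\rho\|^2=o(\mathcal E). \tag{15}
$$

We first show that the density has no high peaks. The ground state solves the Gross-Pitaevskii equation with chemical potential $0<\mu\le2E_0$. Multiply that equation by $\eta^2\Psi^\dagger$, with $\eta=e^{-\sqrt\mu|\mathbf r-\mathbf r_0|}$, and integrate. The kinetic term becomes $K[\eta\Psi]-\int|\nabla\eta|^2n$, so

$$
\tfrac12g_m\int\eta^2n^2\le2\mu\int\eta^2n .
$$

The Schwarz inequality then gives $\int\eta^2n^2\le C\mu^2\int\eta^2\le C\mu^{1/2}$.

The kinetic operator equals $\boldsymbol\Pi^2-1$, with $\boldsymbol\Pi=\mathbf p+\boldsymbol\sigma_\perp$. Therefore

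$$
\tfrac12\nabla^2n=|\boldsymbol\Pi\Psi|^2-\mathrm{Re}\,\Psi^\dagger\boldsymbol\Pi^2\Psi\ge-(1+\mu)n .
$$

For such a subsolution, $n(\mathbf r_0)$ is bounded by a constant times the $L^2$ norm of $n$ on the unit ball about $\mathbf r_0$ [12]. Thus

$$
M\equiv\max n\le C\mu^{1/4}\to0. \tag{16}
$$

Next we derive a sum rule. Fix a small $\delta>0$. Let $F(p_\perp)$ be a smooth filter, with $0\le F\le1$, that equals 1 for $p_\perp\le1+\delta/2$ and 0 for $p_\perp\ge1+\delta$. Put $\varphi=F\psi_\uparrow$, $P=p_x+ip_y$ and $D\Psi=(d_1,d_2)$, and consider the three functions

$$
\psi_\uparrow-\varphi=(1-F)\psi_\uparrow,\qquad \psi_\downarrow+P\varphi=(1-F)\psi_\downarrow+Fd_2,\qquad(1+\nabla_\perp^2)\varphi=F(d_1-P^\dagger d_2).
$$

Because $D^2\ge(p_\perp-1)^2$, each has $L^2$ norm at most $C_\delta\sqrt K$. Each is also at most $C_\delta\sqrt M$ pointwise, since $F$ and its products with powers of $\mathbf p_\perp$ are convolutions with integrable kernels. The integrals of their fourth powers are therefore $O(MK)=o(\mathcal E)$, and by Hölder's inequality they can be dropped from quartic integrals.

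With $w=|\varphi|^2$, we obtain

$$
J\simeq\int w|P\varphi|^2=\tfrac14\|P(\varphi^2)\|^2=\tfrac14\|\nabla_\perp(\varphi^2)\|^2=\int w|\nabla_\perp\varphi|^2,
$$

$$
I_\uparrow\simeq-\mathrm{Re}\int w\,\varphi^*\nabla_\perp^2\varphi=\int w|\nabla_\perp\varphi|^2+\tfrac12\|\nabla_\perp w\|^2 .
$$

Subtracting gives the sum rule

$$
I_\uparrow-J\simeq\tfrac12\|\nabla_\perp w\|^2. \tag{17}
$$

The same argument, with $P$ and $P^\dagger$ exchanged, applies to $I_\downarrow$.

We bound the right side of Eq. (17) in two ways. The pointwise inequality $|\nabla_\perp w|^2\le4w|\nabla_\perp\varphi|^2$ gives

$$
I_\sigma\lesssim3J . \tag{18}
$$

For the second bound, note that $w$ contains only in-plane wave numbers up to $2(1+\delta)$. Projecting $\nabla_\perp w=\nabla_\perp(w-\rho/2)+\nabla_\perp\rho/2$ onto these wave numbers gives

$$
\|\nabla_\perp w\|\le2(1+\delta)\|w-\rho/2\|+\tfrac12\|\nabla\rho\| .
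$$

Since $\delta$ is arbitrary, $I_\sigma-J\lesssim2\|n_\sigma-\rho/2\|^2$. Moreover, Eq. (5) implies

$$
\Big|\int\rho s\Big|\le\tfrac12\|\nabla\rho\|\,\|n\|+\|\rho\|\sqrt{MK}=o(\mathcal E).
$$

In terms of $Q=\int(2\rho n-\rho^2)$ we therefore have

$$
I_\sigma-Q/4\simeq\|n_\sigma-\rho/2\|^2, \tag{19}
$$

$$
I_\sigma+J\gtrsim Q/2 . \tag{20}
$$

These relations control the interaction energy $\mathcal E_{\rm int}$ for all repulsive couplings. For $\Delta\ge0$ we use the identity

$$
2\mathcal E_{\rm int}-g_sQ=\sum_\sigma\Big(g_{\sigma\sigma}+\frac\Delta8\Big)\Big(I_\sigma+J-\frac Q2\Big)+\frac\Delta8\sum_\sigma(3J-I_\sigma). \tag{21}
$$

For $\Delta<0$ we put $\lambda=2g_{\uparrow\downarrow}/(g_{\uparrow\uparrow}+g_{\downarrow\downarrow})\in[0,1)$ and use

$$
2\mathcal E_{\rm int}-g_pQ=\sum_\sigma g_{\sigma\sigma}\Big[\lambda\Big(I_\sigma+J-\frac Q2\Big)+(1-\lambda)\Big(I_\sigma-\frac Q4\Big)\Big]. \tag{22}
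$$

By Eqs. (18)–(20), every term on the right of these identities is $\gtrsim0$. The sums over spin are

$$
\sum_\sigma\Big(I_\sigma+J-\frac Q2\Big)=\|n-\rho\|^2,\qquad\sum_\sigma(3J-I_\sigma)=\int(n^2-2s^2),
$$

$$
\sum_\sigma\|n_\sigma-\rho/2\|^2=\tfrac12\|n-\rho\|^2+\tfrac12\|s\|^2 .
$$

We arrive at the lower bound

$$
\mathcal E\gtrsim\langle\Psi,H_\rho\Psi\rangle-\frac g2\|\rho\|^2+\frac{g_m}4\|n-\rho\|^2+\mathcal R,\qquad H_\rho=D^2+p_z^2+V+g\rho . \tag{23}
$$

The remainder is $\mathcal R=\frac\Delta{16}\int(n^2-2s^2)$ for $\Delta\ge0$ and $\mathcal R=\frac14g_m(1-\lambda)\|s\|^2$ for $\Delta<0$. In both cases $\mathcal R\gtrsim0$. The spin-dependent interaction has been reduced to the single coupling $g$, with no restriction on the momenta in the condensate.

*Energy.* Let $\rho=(\mu_{TF}-V)_+/g$ be the Thomas-Fermi density of $N$ particles, and suppose that

$$
\Omega_x,\ \Omega_y^{4/3},\ \Omega_z\ \ll\ \mu_{TF}\ \ll\ 1. \tag{24}
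$$

The radii $R_i=\sqrt{\mu_{TF}}/\Omega_i$ are then large, and $R_x^{-2}+R_y^{-4}+R_z^{-2}\ll\mu_{TF}$.

For the upper bound we use $\Psi_{ts}$ if $\Delta\ge0$ and $\Phi$ if $\Delta<0$, with $k=1$, $v=\partial_yu/2$, and $u$ a smoothed $\sqrt\rho$. The kinetic energy is negligible by Eq. (14). Removing the smoothing after the limit gives the Thomas-Fermi energy.

For the lower bound, $\mathcal E$ exceeds the Thomas-Fermi energy of a scalar gas with coupling $g_m/2$. Thus $\mathcal E$, $N\mu_{TF}$ and $\|\rho\|^2$ are comparable, and Eq. (15) holds. Since $H_\rho\ge\mu_{TF}$, Eq. (23) also gives the Thomas-Fermi energy. With $d$ confined directions,

$$
E_0\simeq\frac{d+2}{d+4}\,\mu_{TF}. \tag{25}
$$

This includes the fully confined gas, $d=3$, and the uniform gas, $d=0$. The condition (24) allows the chemical potential to lie far *below* $\omega_y$, in contrast to a gas without spin-orbit coupling.

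In the slab we can go beyond the Thomas-Fermi regime. Put $\varepsilon=\Omega^{1/3}$, $Y=\varepsilon y$ and $k=1-\alpha\varepsilon^2$. Take $u\propto f(Y)$, with $f$ real and $\int f^2dY=1$. Equation (14) gives, as $\Omega\to0$,

$$
E_0\lesssim\Omega^{4/3}e(G),\qquad e(G)=\inf_{f,\alpha}\int dY\Big[\big(\tfrac12f''+\alpha f\big)^2+Y^2f^2+Gf^4\Big]. \tag{26}
$$

The single parameter, which we hold fixed, is $G=gN/(2L^2\Omega)=\sqrt\pi\,\epsilon_i/\sqrt{\epsilon_k\epsilon_t}$.

For bounded $W(Y)$, let $\nu(\alpha,W)$ be the lowest eigenvalue of $(\frac12\partial_Y^2+\alpha)^2+Y^2+W$. At $W=0$ a Fourier transform turns this operator into Montgomery's [13],

$$
-\frac{d^2}{d\tau^2}+\Big(\frac{\tau^2}2-\alpha\Big)^2 . \tag{27}
$$

Its lowest eigenvalue is known to be simple, to diverge as $|\alpha|\to\infty$, and to have a unique, nondegenerate minimum $\nu_0$ at some $\alpha_0$ [14,15]. The published numerical values are $\nu_0\approx0.57$ and $\alpha_0\approx0.35$ [15].

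To use Eq. (23) we need the bottom of the spectrum of $H_\rho$ when $g\rho=\varepsilon^4W(Y)\ge0$. We may take $p_z=0$ and, by time reversal, $p_x=k\ge0$. Every such state has the form $\Phi$, and $u(y),v(y)$ may be taken real because the quadratic form is real. Suppose that $\int(u^2+v^2)dy=1$ and that the energy is at most $\Lambda\varepsilon^4$. Then $X=(1-k)u+v'$ and $Z=u'-(1+k)v$ have norms $O(\varepsilon^2)$, and half the weight lies within $|y|\le\sqrt{2\Lambda}/\varepsilon$. Direct calculation gives

$$
\int(uX+vZ)=(1-k)\|u\|^2-(1+k)\|v\|^2,
$$

$$
[(1-k)u^2+(1+k)v^2]'=2(1-k)uZ+2(1+k)vX .
$$

For $k\ge1$ the first identity shows that $k-1$ and $\|v\|^2$ are $O(\varepsilon^2)$. For $k<1$ it gives $\|v\|^2\le1-k+C\varepsilon^2$. Multiplying the second by $\tanh\varepsilon y$ and integrating then gives $1-k\le C\varepsilon(1-k+\|v\|)$. So in both cases $|1-k|\le C\varepsilon^2$ and $\|v\|\le C\varepsilon$, with $C$ depending on $\Lambda$.

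Write $u=\varepsilon^{1/2}f(Y)$ and $v=\varepsilon^{3/2}h(Y)$. The energy divided by $\varepsilon^4$ is at least

$$
\int dY\Big\{(\alpha f+h')^2+\varepsilon^{-2}[f'-(1+k)h]^2+(Y^2+W)f^2\Big\}. \tag{28}
$$

Hence $\alpha$ is bounded, $f$ and $h$ are bounded in $H^1$, and $Yf$ is bounded in $L^2$. Along a subsequence $\alpha$ converges, $f$ converges in $L^2$ to a normalized function, and $h$ converges weakly in $H^1$ to $f'/2$. By lower semicontinuity the lower limit of (28) is at least $\nu(\alpha,W)$. Therefore

$$
\inf\operatorname{spec}H_\rho\ge\Omega^{4/3}\big[\min_\alpha\nu(\alpha,W)-o(1)\big]. \tag{29}
$$

We now choose $W$ self-consistently. Since $|\nu(\alpha,W)-\nu(\alpha,0)|\le\|W\|_\infty$, all minima in $\alpha$ lie near $\alpha_0$ when $W$ is small. There the eigenvalue is simple, and so depends analytically on $\alpha$ and $W$. Nondegeneracy and the implicit function theorem give a unique minimum. Its normalized real eigenfunction $f_W\in H^2\subset L^\infty$ depends smoothly on $W$.

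It follows that there is a $G_c>0$ such that, for $G\le G_c$, the map $W\mapsto2Gf_W^2$ is a contraction of a small ball in $L^\infty$. Let $f_G$ and $\alpha_G$ belong to its fixed point, and take $\rho=(N/L^2)\,\varepsilon f_G(\varepsilon y)^2$. This density obeys Eq. (15), because $E_0\gtrsim\nu_0\Omega^{4/3}$ by Eq. (29). Equations (23) and (29) bound $E_0/\Omega^{4/3}$ from below by $\nu(\alpha_G,2Gf_G^2)-G\int f_G^4$. This is exactly the integral in Eq. (26) evaluated at $(f_G,\alpha_G)$. The two bounds therefore coincide:

$$
E_0\simeq\Omega^{4/3}e(G)\qquad(0\le G\le G_c). \tag{30}
$$

For $G\to0$ we obtain, in ordinary units,

$$
E_0\simeq\frac{\nu_0}2\,\omega\Big(\frac{m\omega}{\kappa^2}\Big)^{1/3}. \tag{31}
$$

By contrast, Eq. (11) is never smaller than $\omega/2\sqrt2$. At any fixed $G$ the ratio $E_{ms}/E_0$ thus diverges as $\Omega^{-1/3}$.

For general $G$, a Gaussian $f^2\propto e^{-qY^2}$ with $\alpha=q/4$ in Eq. (26) gives $E_0\lesssim\Omega^{4/3}e_{ts}$, where

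$$
e_{ts}=\min_q\Big[\frac{q^2}8+G\sqrt{\frac q{2\pi}}+\frac1{2q}\Big]=\frac38(2t)^{2/3}+\frac32\Big[\frac{(1-t)G^2}{2\pi}\Big]^{1/3}. \tag{32}
$$

Here $t=q^3/2\le1$ is evaluated at the minimum, and the second form follows from stationarity in $q$.

For a lower bound at $G>0$, split the trap as $V=tV+(1-t)V$ with the same $t$. Let $\rho$ be the Thomas-Fermi density of the second part, and apply Eq. (29) with $W=0$ to the first. Equation (23) gives

$$
E_0\gtrsim\Omega^{4/3}\Big\{\nu_0t^{2/3}+\frac35\Big[\frac{9(1-t)G^2}4\Big]^{1/3}\Big\}. \tag{33}
$$

The ratios of the two terms in Eq. (33) to those in Eq. (32) are $2^{7/3}\nu_0/3\approx0.96$ and $(36\pi)^{1/3}/5\approx0.97$. Hence, for every $G$,

$$
\frac{2^{7/3}\nu_0}3\,\Omega^{4/3}e_{ts}\ \lesssim\ E_0\ \lesssim\ \Omega^{4/3}e_{ts}. \tag{34}
$$

The closed form (32) is within about 4% of the true minimum throughout the crossover.

For $G\to\infty$, Eq. (25) gives $E_0\simeq\frac35(9\pi\epsilon_i^2\epsilon_t)^{1/3}$, in place of the $3(\epsilon_i^2\epsilon_t/4)^{1/3}$ of Ref. [9]. The rubidium parameters quoted there, $\epsilon_k/\epsilon_t=10^4$ and $\epsilon_i/\epsilon_t=2300$, correspond to $G\approx41$. For them, Eqs. (11), (32) and (25) give about $351\epsilon_t$, $329\epsilon_t$ and $318\epsilon_t$, respectively.

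*Structure of the ground state.* Consider either the regime (24) or the slab with $0<G\le G_c$, with the corresponding $\rho$. Since the bounds meet, the last two terms of Eq. (23) must be negligible:

$$
\|n-\rho\|^2=o(\|\rho\|^2),\qquad\mathcal R=o(\|\rho\|^2). \tag{35}
$$

The first relation fixes the density. We now show that the two together fix the local wavefunction.

Choose $\mathbf r_0$ with probability density $\rho^2/\|\rho\|^2$, and put $\xi(\mathbf r)=\Psi(\mathbf r_0+\mathbf r)/\sqrt{\rho(\mathbf r_0)}$. For fixed $b$, the average over $\mathbf r_0$ of

$$
\int_{r<2b}\big[(|\xi|^2-1)^2+|D\xi|^2+|\partial_z\xi|^2\big]
$$

tends to zero. For the first term this follows from Eqs. (15) and (35). For the others it follows from $K/N\to0$ and $N\max\rho\le C\|\rho\|^2$.

When this integral is small, the interior elliptic estimate bounds $\xi$ in $H^1$ on the ball $r<b$, and $H^1$ embeds compactly in $L^4$ there. So, with probability tending to one, $\xi$ is arbitrarily close in $L^4$ to a solution of $D\xi=\partial_z\xi=0$ with $|\xi|=1$.

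Such spinors describe flat surfaces of constant mean curvature [16], and we can classify them directly. The four spinors $\xi$, $i\sigma_x\xi$, $i\sigma_y\xi$, $i\sigma_z\xi$ are orthonormal over the reals, so $\partial_j\xi=i(\mathbf a_j\cdot\boldsymbol\sigma)\xi$ with real $\mathbf a_j$. The equation $D\xi=0$ says that $\mathbf a_x$ and $\mathbf a_y$ lie in the plane and form a symmetric $2\times2$ matrix $a$ with trace $-1$. Equality of mixed derivatives requires

$$
\partial_x\mathbf a_y-\partial_y\mathbf a_x+2\,\mathbf a_x\times\mathbf a_y=0 .
$$

The $z$ component gives $\det a=0$. The other two are the Cauchy-Riemann equations for $a_{xx}+\frac12-ia_{xy}$, whose squared modulus is $\frac14-\det a=\frac14$. An analytic function of constant modulus is constant. Thus $a=-\hat{\mathbf e}\hat{\mathbf e}^{T}$ for a fixed in-plane unit vector $\hat{\mathbf e}$, and

$$
\xi(\mathbf r)=\exp[-i(\hat{\mathbf e}\cdot\mathbf r)(\hat{\mathbf e}\cdot\boldsymbol\sigma)]\,\xi(0). \tag{36}
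$$

This is a superposition of just two opposite momenta, with weights $c_++c_-=1$.

For the state (36), the averages of $n^2-2s^2$ and of $s^2$ over the ball are $(c_+-c_-)^2+O(1/b)$ and $2c_+c_-+O(1/b)$. Averaging over $\mathbf r_0$ reproduces the integrals in $\mathcal R$, divided by $\|\rho\|^2$. Exceptional points and points where $\rho=0$ contribute $o(1)$, because $|s|\le n$ and $\int d\mathbf r_0\,[n(\mathbf r_0+\mathbf r)-\rho(\mathbf r_0)]^2=o(\|\rho\|^2)$. Since $b$ is arbitrary, Eq. (35) forces $c_+-c_-\to0$ in probability for $\Delta>0$, and $c_+c_-\to0$ for $\Delta<0$.

Finally, $\rho$ has a fixed shape in scaled coordinates and $\int|n-\rho|=o(N)$, so the exceptional points hold only $o(N)$ particles. We conclude:

> Around all but a vanishing fraction of the particles, and over any fixed number of wavelengths, every ground state approaches the striped state in Eq. (2) if $\Delta>0$, and the plane wave if $\Delta<0$. The convergence is in $L^4$, after division by $\sqrt{\rho(\mathbf r_0)}$ and up to a rotation, a translation and a phase.

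In the slab the orientation is also fixed. By the estimate preceding Eq. (28), states with $\big||p_x|-1\big|>C_\Lambda\Omega^{2/3}$ have energy above $\Lambda\Omega^{4/3}$. At any fixed $G$ they can therefore hold only a fraction $O(1/\Lambda)$ of the particles. Together with $K/N\to0$, this gives $\|\partial_y\Psi\|^2=o(N)$, so the stripes run along the confined direction. For $G\le G_c$, saturation of Eq. (29) and uniqueness of the minimum further concentrate the momentum at $|p_x|=1-[\alpha_G+o(1)]\Omega^{2/3}$.

We can now return to the flow, for $\Delta>0$ and $0<G\le G_c$. The last term of Eq. (4) is $O(N\Omega^{2/3})$ in $L^1$. The spin density has amplitude $\rho(y)$, which varies over a length $\Omega^{-1/3}$, so $\int|\partial_ys|\ge cN\Omega^{1/3}$. Both the flow along the stripes and the weaker return flow are therefore given to leading order by $\hat{\mathbf z}\times\nabla s$. The flux in each stripe is proportional to the local density, and particles cross between stripes throughout the bulk. This confirms the flow pattern proposed in Ref. [9].

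In summary, we have obtained matching upper and lower bounds on the mean-field energy of a weakly trapped Rashba gas. They prove the stripe criterion of Refs. [4,9] against all competing wavefunctions, including in a fully confined cloud, and they replace the linear zero-point energy of the modified striped state by an $\omega^{4/3}$ law. Dropping $z$ gives the same results in two dimensions.

The results are asymptotic, and we have not computed $G_c$. Between $G_c$ and the Thomas-Fermi regime we have established only the bounds (34) and the direction of the momentum. The local stripe structure does not exclude slow bending or sparse defects. Effects beyond mean field, such as renormalized interactions [17] or the correlated states proposed at very low density [18], lie outside Eq. (1).
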